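\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Theo}{Theorem}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Def}[Theo]{Definition}
\theoremstyle{definition}
\newtheorem*{Intuit}{Strategy of the proof (informal)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\nm}[1]{\left\Vert #1 \right\Vert}
\DeclareMathOperator{\ran}{ran}

\title{A short proof of the stability of constant states\\ for the augmented Born-Infeld system}
\author{Claude}
\date{Autonomous unpublished manuscript}

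\begin{document}

\maketitle

\begin{abstract}
Anjolras proved that the constant states of Brenier's augmented Born-Infeld system are stable under small localized perturbations satisfying the natural constraints, with decay $t^{-1}$ in $W^{1,\infty}$. We derive this theorem from two matrix identities and a single energy estimate in physical space. The proof only requires $\jb{x}^2 u_0$ to be small in $H^3$, where $u_0$ is the initial perturbation.
\end{abstract}

\tableofcontents

\section{Introduction}

In the nonlinear electromagnetism of Born and Infeld, two divergence-free fields $B, D$ on $\R^3$ evolve according to
\[
\partial_t B + \nabla \times \frac{B \times V + D}{h} = 0, \qquad
\partial_t D + \nabla \times \frac{D \times V - B}{h} = 0,
\]
where $V = D \times B$ and $h = \sqrt{1 + |B|^2 + |D|^2 + |V|^2}$. Brenier \cite{Brenier} adjoined the conservation laws of $h$ and $V$ and dropped the algebraic relations defining them. In terms of $U = (\tau, v, b, d) = h^{-1}(1, V, B, D) \in \R^{10}$, the resulting augmented Born-Infeld system is
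\begin{equation} \label{ABI}
\left\{ \begin{array}{l}
(\partial_t + v \cdot \nabla) \tau = \tau \nabla \cdot v, \\
(\partial_t + v \cdot \nabla) v = \tau \nabla \tau + b \cdot \nabla b + d \cdot \nabla d, \\
(\partial_t + v \cdot \nabla) b = b \cdot \nabla v - \tau \nabla \times d, \\
(\partial_t + v \cdot \nabla) d = d \cdot \nabla v + \tau \nabla \times b.
\end{array} \right.
\end{equation}
Following Anjolras \cite{Anjolras}, who identified the third one, we impose the constraints
\begin{equation} \label{constraints}
\tau \nabla \cdot b = b \cdot \nabla \tau, \qquad
\tau \nabla \cdot d = d \cdot \nabla \tau, \qquad
\tau \nabla \times v = b \cdot \nabla d - d \cdot \nabla b.
\end{equation}
This setting contains the Born-Infeld equations and, for $b = d = 0$, the irrotational Chaplygin gas. Our purpose is to give an elementary proof of the main theorem of \cite{Anjolras}.

\begin{Theo} \label{thm_intro}
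There is an integer $N$ with the following property. Let $U_0 = (\tau_0, v_0, b_0, d_0)$ be a constant state with $\tau_0 > 0$. There are $\delta, C > 0$, continuous in $U_0$, such that if $U_0 + u_0$ satisfies \eqref{constraints} and
\[ \varepsilon_0 := \nm{u_0}_{H^N} + \nm{\jb{x}^2 u_0}_{H^6} \leq \delta, \]
then the solution $U_0 + u$ of \eqref{ABI} with $u(0) = u_0$ exists for all $t \geq 0$, satisfies \eqref{constraints}, and obeys $\nm{u(t)}_{W^{1,\infty}} \leq C \varepsilon_0 \jb{t}^{-1}$.
\end{Theo}

We obtain it as a special case of Theorem \ref{thm_main} below, in which the $H^N$ assumption is removed and $H^6$ is lowered to $H^3$. The scattering statement of \cite{Anjolras} is recovered in Corollary \ref{cor_scattering}.

\paragraph{Comparison with earlier work} The proof in \cite{Anjolras} extends the space-time resonance analysis of Pusateri and Shatah \cite{PS}. It splits the solution into two waves and a non-dispersive part, checks a non-resonance condition by computer algebra, and bounds each type of interaction in a family of Sobolev, Besov and weighted norms. We use none of these steps, and no result of \cite{Anjolras}. We return instead to the vector fields and the null condition of Klainerman \cite{Kl86, Kl87} (see also Christodoulou \cite{Chr}). Speck \cite{Speck} applied this method to the Born-Infeld equations near $B = D = 0$. Two obstacles stand in the way of its use for Theorem \ref{thm_intro}: no Lorentz symmetry is apparent around a general constant state, and the weight $\jb{x}^2$ only pays for two weighted vector fields.

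We remove the first obstacle by regarding $U$ as a $2$-form on $\R^5$. This yields two identities for the symbol of \eqref{ABI}--\eqref{constraints}, from which the boosts and the null condition follow in a few lines, for every $U_0$. The idea is suggested by the relation, well known in physics, between Born-Infeld theory and self-dual $3$-forms in dimension $1+5$ \cite{PerrySchwarz, Berman}. Our vector fields carry matrix corrections, as do the Lie derivatives of \cite{Speck} and the rotations of Sideris and Thomases \cite{ST}. Our formulation of the null condition by kernels and ranges is modelled on the compatibility and transparency conditions of \cite{HJ, JMR}.

For the second obstacle we use the ghost weight of Alinhac \cite{Al01}. The closest precedents for our energy estimate are his treatment of null-form wave equations in \cite[pp.~92--94]{Al10} and its refinements by Hidano and Zha \cite{HZ} and Hidano and Yokoyama \cite{HY}. These works concern scalar equations or diagonal systems of second order, and they commute up to three weighted fields. We close the estimate with two, by means of the $L^6$ form of Klainerman's inequality. That form goes back to Ginibre and Velo \cite{GV} and is reproved below. For the irrotational Chaplygin gas alone, Gao and Yin \cite{GY} recently lowered the weight to $\jb{x}^{1+\mu}$, $\mu > 0$, for smoother data, using a normal form and weighted Strichartz estimates. Their result and ours do not imply each other.

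\section{Outline of the article}

Section \ref{sec_structure} is algebraic. We write \eqref{ABI}--\eqref{constraints} as one system of fifteen equations, verify the null condition, and construct the vector fields. In section \ref{sec_main} we state the precise result and reduce it to an a priori estimate. Section \ref{sec_ineq} contains two pointwise bounds and a Sobolev inequality, and section \ref{sec_energy} combines them to prove the a priori estimate. Apart from the usual Sobolev embeddings, we quote only the local theory of symmetric hyperbolic systems and Klainerman's inequality. They are stated in section \ref{sec_apriori}.

\paragraph{Notation} We set $\jb{x} = (1 + |x|^2)^{1/2}$, $\nabla = (\partial_1, \partial_2, \partial_3)$ and $\partial_0 = \partial_t$. Latin indices of coordinates run from $1$ to $3$, Greek ones from $0$ to $3$. The sign $\times$ is the cross product and $\wedge$ is the exterior product. Constants implicit in $\lesssim$ depend only on $U_0$, and are uniform when $U_0$ ranges over a compact subset of $\{\tau_0 > 0\}$.

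\section{Structure of the equations} \label{sec_structure}

\subsection{Identities for the symbol}

For $k = (\kappa, k_4, k_5) \in \R^3 \times \R \times \R$ and $p = (\tau, v, b, d) \in \R^{10}$, define
\begin{align*}
M(k) p &= \left( - \kappa \cdot v, \ \ - \tau \kappa - k_4 b - k_5 d, \ \ - k_4 v + \kappa \times d, \ \ - k_5 v - \kappa \times b \right) \in \R^{10}, \\
K(k) p &= \left( v \times \kappa + k_4 d - k_5 b, \ \ k_5 \tau - \kappa \cdot d, \ \ \kappa \cdot b - k_4 \tau \right) \in \R^5.
\end{align*}
The matrix $M(k)$ is symmetric. For $s \in \R$ and $a \in \R^3$, let
\[
P(s, k) = \begin{pmatrix} s \, \Id + M(k) \\ K(k) \end{pmatrix}, \qquad
\lambda(p, a) = (\tau a, \, b \cdot a, \, d \cdot a) \in \R^5.
\]
With $(e_j)$ the canonical basis, \eqref{ABI} and \eqref{constraints} are the first ten and the last five rows of
\begin{equation} \label{compact}
P(1, 0) \, \partial_t U + \sum_j P\big( v \cdot e_j, \lambda(U, e_j) \big) \, \partial_j U = 0.
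\end{equation}

\begin{Lem} \label{lem_identities}
For all $k, l \in \R^5$,
\begin{align}
M(k) M(l) + K(l)^T K(k) &= (k \cdot l) \, \Id, \label{id1} \\
K(k) M(l) + K(l) M(k) &= 0. \label{id2}
\end{align}
\end{Lem}

\begin{proof}
In the exterior algebra of Euclidean $\R^5$, write $e_{ij} = e_i \wedge e_j$, and so on. Identify $p$ isometrically with the $2$-form
\[ F = \hat v - \tau e_{45} - d \wedge e_4 + b \wedge e_5, \qquad \hat v = v_1 e_{23} + v_2 e_{31} + v_3 e_{12}. \]
Since $\iota_\kappa \hat v = v \times \kappa$, the map $K(k)$ is the interior product $\iota_k$. Hence $K(l)^T = l \wedge \cdot \,$. Next,
\[ \tfrac12 F \wedge F = (d \wedge b - \tau \hat v) \wedge e_{45} - (v \cdot d) \, e_{1234} + (v \cdot b) \, e_{1235}, \]
so that
\[ k \wedge F \wedge F = 2 \big( \kappa \cdot (d \times b) - \tau \kappa \cdot v - k_4 \, v \cdot b - k_5 \, v \cdot d \big) e_{12345} = \big( p \cdot M(k) p \big) e_{12345}. \]
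Polarizing, we find $M(k) F = *(k \wedge F) = \iota_k {*F}$, where $*$ is the Hodge star. Now \eqref{id2} is the relation $\iota_k \iota_l + \iota_l \iota_k = 0$. As $** = 1$ on $\R^5$, we also have $M(k) M(l) F = \iota_k (l \wedge F) = (k \cdot l) F - l \wedge \iota_k F$, which is \eqref{id1}.
\end{proof}

\subsection{The system around a constant solution}

Fix $U_0$ with $\tau_0 > 0$. As in \cite{Anjolras}, consider the positive definite matrix
\[ g_0 = \tau_0^2 \, \Id + b_0 \otimes b_0 + d_0 \otimes d_0. \]
Put $a_j = g_0^{-1/2} e_j$ and $k^j = \lambda(U_0, a_j)$. Then $k^i \cdot k^j = a_i \cdot g_0 a_j = \delta_{ij}$. Unless otherwise stated, we use from now on $g_0^{-1/2}(x - t v_0)$ as the space variable, and call it $x$ again. Equation \eqref{compact} for $U = U_0 + u$ becomes
\begin{equation} \label{system}
\cP u = \sum_j Q_j(u, \partial_j u), \qquad
\cP = \begin{pmatrix} \cL \\ \cK \end{pmatrix} = \begin{pmatrix} \partial_t + \sum_j A_j \partial_j \\ \sum_j K_j \partial_j \end{pmatrix},
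\end{equation}
where $A_j = M(k^j)$, $K_j = K(k^j)$ and, for $p = (\tau, v, b, d)$,
\[ Q_j(p, q) = - P\big( v \cdot a_j, \lambda(p, a_j) \big) q. \]
If $Q$ takes values in $\R^{15}$, we denote by $Q^e$ its first ten components, those of the evolution equations. The matrices $Q_j^e(p, \cdot)$ are symmetric. Lemma \ref{lem_identities} gives
\begin{equation} \label{idA}
A_i A_j + K_j^T K_i = \delta_{ij} \, \Id, \qquad K_i A_j + K_j A_i = 0.
\end{equation}
Multiplying the first identity by $A_l$ on the right and symmetrizing in $(i, l)$, we obtain the Duffin-Kemmer relations
\begin{equation} \label{DK}
A_i A_j A_l + A_l A_j A_i = \delta_{ij} A_l + \delta_{jl} A_i.
\end{equation}
We write $A(\xi) = \sum_j \xi_j A_j$ for $\xi \in \R^3$, and $\cP(\zeta) = P(\zeta_0, \sum_j \zeta_j k^j)$, $\zeta \in \R^4$, for the symbol of $\cP$.

\begin{Def}
A bilinear map $Q : \R^{10} \times \R^{10} \to \R^{15}$ is a \emph{null form} if, for every $\zeta \in \R^4 \setminus \{0\}$,
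\[ p, q \in \ker \cP(\zeta) \quad \Longrightarrow \quad Q(p, q) \in \ran \cP(\zeta). \]
\end{Def}

\begin{Prop} \label{prop_null}
$Q_1$, $Q_2$ and $Q_3$ are null forms.
\end{Prop}

\begin{proof}
Let $k = (\kappa, k_4, k_5) = \sum_i \zeta_i k^i$. If $\zeta_0 = 0$, the kernel is trivial by \eqref{id1} with $l = k$. We may thus assume that $\zeta_0 = -1$. Let $p = (\tau, v, b, d)$ and $q$ be in the kernel, and set $s = v \cdot a_j$, $l = \lambda(p, a_j)$. The second component of $M(k) p = p$ reads $v = - \tau \kappa - k_4 b - k_5 d$. Taking the scalar product with $a_j$ gives $s = - k \cdot l$. Since $M(k) q = q$ and $K(k) q = 0$, Lemma \ref{lem_identities} yields
\[
\cP(\zeta) M(l) q = \begin{pmatrix} - M(l) q + (k \cdot l) q \\ - K(l) q \end{pmatrix} = - P(s, l) q = Q_j(p, q). \qedhere
\]
\end{proof}

\subsection{Vector fields}

Let $\Gamma$ denote any of the fields
\[ \partial_\mu, \qquad S = t \partial_t + x \cdot \nabla, \qquad L_j = t \partial_j + x_j \partial_t, \qquad \Omega_{ij} = x_i \partial_j - x_j \partial_i = [L_i, L_j]. \]
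To each of them we associate an operator $Z = \Gamma + m$, with $m$ a constant matrix, namely
\[ \partial_\mu, \qquad S, \qquad L_j - A_j, \qquad \Omega_{ij} + [A_i, A_j]. \]
A product of $|I|$ such operators is written $Z^I$. Note that $[Z, \partial_\mu] = [\Gamma, \partial_\mu]$ is either zero or some $\pm \partial_\nu$.

\begin{Lem} \label{lem_fields}
For each $Z = \Gamma + m$ there is a constant $15 \times 15$ matrix $n$ such that:
\begin{enumerate}
\item[(i)] $\cP Z = (\Gamma + n) \cP$;
\item[(ii)] if $Q$ is a null form, so is $Q'(p, q) = n Q(p, q) - Q(m p, q) - Q(p, m q)$.
\end{enumerate}
Moreover, $\Omega_{ij} + [A_i, A_j]$ commutes with multiplication by $A(x)$.
\end{Lem}

\begin{proof}
(i) Take $n = 0$ for $\partial_\mu$ and $n = \Id$ for $S$. For the boosts, \eqref{idA} gives
\begin{align*}
\cL (L_j - A_j) &= L_j \cL + \sum_i (\delta_{ij} - A_i A_j) \partial_i = L_j \cL + K_j^T \cK, \\
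\cK (L_j - A_j) &= L_j \cK + K_j \partial_t - \sum_i K_i A_j \partial_i = L_j \cK + K_j \cL.
\end{align*}
This is (i) with $n_j = \left( \begin{smallmatrix} 0 & K_j^T \\ K_j & 0 \end{smallmatrix} \right)$. Since $\Omega_{ij} + [A_i, A_j] = [L_i - A_i, L_j - A_j]$, the rotations satisfy (i) with $n = [n_i, n_j]$.

(ii) Define the constant matrix $H$ by $[\partial_\mu, \Gamma] = \sum_\nu H_{\mu \nu} \partial_\nu$. Then (i) means that $\cP(H \zeta) = n \cP(\zeta) - \cP(\zeta) m$ for all $\zeta$, and therefore
\[ \cP(e^{sH} \zeta) = e^{sn} \, \cP(\zeta) \, e^{-sm}, \qquad s \in \R. \]
If $p, q \in \ker \cP(\zeta)$ with $\zeta \neq 0$, then $e^{sm} p$ and $e^{sm} q$ lie in $\ker \cP(e^{sH} \zeta)$. As $Q$ is a null form, it follows that $e^{-sn} Q(e^{sm} p, e^{sm} q) \in \ran \cP(\zeta)$. The derivative of this expression at $s = 0$ is $- Q'(p, q)$.

Finally, \eqref{DK} gives $[[A_i, A_j], A(x)] = x_j A_i - x_i A_j = - [\Omega_{ij}, A(x)]$.
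\end{proof}

By the Leibniz rule,
\[ (\Gamma + n) Q(f, \partial_\mu g) = Q(f, \partial_\mu Z g) + Q(Z f, \partial_\mu g) + Q(f, [\Gamma, \partial_\mu] g) + Q'(f, \partial_\mu g). \]
Hence, by induction on $|I|$, a solution of \eqref{system} satisfies
\begin{equation} \label{commuted}
\cP Z^I u = \sum_j Q_j(u, \partial_j Z^I u) + \sum_{\substack{|I_1| + |I_2| \leq |I| \\ |I_2| < |I|}} \sum_\mu Q_{I, I_1, I_2, \mu}(Z^{I_1} u, \partial_\mu Z^{I_2} u),
\end{equation}
where every $Q_{I, I_1, I_2, \mu}$ is a null form. Only the first ten rows of \eqref{commuted} will be used. The sole role of the constraints is thus to make the term $K_j^T \cK u$, produced by a boost, quadratic.

\subsection{Preservation of the constraints}

In this subsection we work in the original coordinates. The next fact is obtained in \cite{Anjolras} by differentiating \eqref{constraints}. We deduce it from an argument of Kelvin type.

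\begin{Prop} \label{prop_constraints}
Let $U$ solve \eqref{ABI}, with $U - U_0 \in C([0, T]; H^3) \cap C^1([0, T]; H^2)$. If $\inf \tau > 0$ and \eqref{constraints} hold at $t = 0$, they hold on $[0, T]$.
\end{Prop}

\begin{proof}
Integrating the first equation of \eqref{ABI} along the flow of $v$ gives $\inf \tau > 0$. Let $\cD$ be the sum of $\partial_t$ and the Lie derivative along $v$. Let $\varpi = \tau^{-1} dx_1 \wedge dx_2 \wedge dx_3$, and let $X^\flat$ be the $1$-form associated with a vector field $X$. Then \eqref{ABI} reads
\begin{gather*}
\cD \varpi = 0, \qquad \cD b = - \tau \nabla \times d, \qquad \cD d = \tau \nabla \times b, \\
\cD (v^\flat) = \left( (\nabla \times b) \times b + (\nabla \times d) \times d + \tfrac12 \nabla |U|^2 \right)^\flat.
\end{gather*}
Consequently, with $\mathrm{d}$ the exterior derivative,
\[ \cD (\iota_b \varpi) = - \mathrm{d} (d^\flat), \qquad \cD (\iota_d \varpi) = \mathrm{d} (b^\flat), \qquad \cD \big( v^\flat - \varpi(d, b, \cdot) \big) = \tfrac12 \mathrm{d} |U|^2. \]
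So $\cD$ annihilates the exterior derivatives of these three forms. Their components are
\[ c = \Big( \nabla \cdot \frac{b}{\tau}, \ \ \nabla \cdot \frac{d}{\tau}, \ \ \nabla \times \Big( v - \frac{d \times b}{\tau} \Big) \Big), \]
and therefore $|(\partial_t + v \cdot \nabla) c| \lesssim |\nabla v| |c|$. By Gronwall's lemma in $L^2$, $c(0) = 0$ implies $c \equiv 0$. Lastly, $c = 0$ is equivalent to \eqref{constraints}, because
\[ \nabla \times \frac{d \times b}{\tau} = \frac{b \cdot \nabla d - d \cdot \nabla b}{\tau} + d \, \nabla \cdot \frac{b}{\tau} - b \, \nabla \cdot \frac{d}{\tau}. \qedhere \]
\end{proof}

\section{Main result} \label{sec_main}

The two statements below are written in the original coordinates. The first one contains Theorem \ref{thm_intro}.

\begin{Theo} \label{thm_main}
Let $\tau_0 > 0$. There are $\delta, C > 0$, continuous in $U_0$, such that if $U_0 + u_0$ satisfies \eqref{constraints} and
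\[ \varepsilon := \nm{\jb{x}^2 u_0}_{H^3} \leq \delta, \]
then \eqref{ABI} has a unique solution $U_0 + u$ with $u \in C([0, \infty); H^3) \cap C^1([0, \infty); H^2)$ and $u(0) = u_0$. This solution satisfies \eqref{constraints}, and
\[
\nm{u(t)}_{H^3} \leq C \varepsilon, \qquad
|u(t, x)| + |\nabla u(t, x)| \leq \frac{C \varepsilon}{\jb{t + \rho} \jb{t - \rho}^{1/2}},
\]
where $\rho = |g_0^{-1/2}(x - t v_0)|$. If in addition $u_0 \in H^N$ for an integer $N \geq 3$, then $u \in C([0, \infty); H^N)$.
\end{Theo}

\begin{Cor}[Scattering] \label{cor_scattering}
If moreover $u_0 \in H^N$, $N \geq 3$, and $\varepsilon$ is small enough in terms of $N$ and $U_0$, then $\nm{u(t) - u_\infty(t)}_{H^{N-1}} \to 0$ as $t \to \infty$, for some solution $u_\infty$ of the linearization of \eqref{ABI} at $U_0$.
\end{Cor}

\subsection{Statement of the a priori estimate} \label{sec_apriori}

We return to the coordinates of \eqref{system}, and set
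\[
\theta = \frac{x}{\jb{x}}, \qquad \Pi = \Id - A(\theta), \qquad \sigma = \big\langle t - \jb{x} \big\rangle, \qquad
f^\sharp = \Big( \frac{\Pi f}{\sigma}, \frac{f}{\jb{t}} \Big)
\]
for any $\R^{10}$-valued function $f$. For large $|x|$, $\Pi f$ measures the failure of $f$ to be polarized like an outgoing wave. The two quantities to be estimated are
\[
E(t)^2 = \sum_{|\alpha| \leq 1, \, |I| \leq 2} \nm{\nabla^\alpha Z^I u(t)}_{L^2}^2, \qquad
G(t)^2 = \sum_{|\alpha| \leq 1, \, |I| \leq 2} \nm{(\nabla^\alpha Z^I u)^\sharp(t)}_{L^2}^2.
\]

The evolution equations in \eqref{system} read $\partial_t u + \sum_j \cA_j \partial_j u = 0$, where $\cA_j = A_j - Q_j^e(u, \cdot)$ is symmetric and affine in $u$. We use the following classical results on such systems \cite{Kato, Majda, Friedrichs}.
\begin{enumerate}
\item[(a)] For $u_0 \in H^3$ there is a unique maximal solution $u \in C([0, T^*); H^3) \cap C^1([0, T^*); H^2)$, and $T^* = \infty$ if $\nm{u(t)}_{H^3}$ stays bounded. If $u_0 \in H^N$ with $N \geq 3$, then $u \in C([0, T^*); H^N)$ and $\nm{u(t)}_{H^N} \leq \nm{u_0}_{H^N} \exp \big( C_N \int_0^t \nm{\nabla u}_{L^\infty} \big)$.
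\item[(b)] Given such a $u$, and functions $\chi_j(x)$ bounded with all their derivatives, the linear system $\partial_t f + \sum_j \cA_j (\partial_j - \chi_j) f = 0$ has a unique solution in $C([0, T^*); H^3)$ for each $f(0) \in H^3$.
\item[(c)] (Friedrichs' lemma.) Suppose that $\phi \in C([0, T]; L^2)$, $T < T^*$, satisfies $\partial_t \phi + \sum_j \cA_j \partial_j \phi = \cR \in L^1([0, T]; L^2)$ in the sense of distributions. If $w$ is a smooth scalar function, bounded with its first derivatives, then in the same sense
\begin{equation} \label{friedrichs}
\frac{d}{dt} \int w |\phi|^2 \, dx = \int \Big( \phi \cdot \Big[ \partial_t w + \sum_j \partial_j (w \cA_j) \Big] \phi + 2 w \, \phi \cdot \cR \Big) dx.
\end{equation}
\end{enumerate}
We also use Klainerman's inequality \cite{Kl87}:
\begin{equation} \label{KS}
\jb{t + |x|} \jb{t - |x|}^{1/2} |f(t, x)| \lesssim \sum_{|I| \leq 2} \nm{\Gamma^I f(t)}_{L^2(\R^3)}.
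\end{equation}
By density, it holds as soon as $\jb{x}^2 \partial_t^i f(t) \in H^{2-i}$ for $i = 0, 1, 2$.

From now on, $u_0$ is as in Theorem \ref{thm_main}, with $\delta \leq 1$ so small that $\inf \tau(0) > 0$, and $u$ is given by (a). By Proposition \ref{prop_constraints}, $u$ solves all of \eqref{system}. Apply (b) with $\chi_j = 2 x_j \jb{x}^{-2}$ and $f(0) = \jb{x}^2 u_0$. Then $\jb{x}^{-2} f$ solves the same linear problem as $u$, so $\jb{x}^2 u = f \in C([0, T^*); H^3)$. Computing $\partial_t u$ and $\partial_t^2 u$ from the equation, and using $H^2 \cdot H^i \subset H^i$ for $i \leq 2$, we get
\[ \jb{x}^2 \partial_t^i u \in C([0, T^*); H^{3-i}), \qquad \nm{\jb{x}^2 \partial_t^i u(0)}_{H^{3-i}} \lesssim \varepsilon, \qquad i = 0, 1, 2. \]
This regularity justifies \eqref{commuted} for $|I| \leq 2$. It also shows that the functions $\nabla^\alpha Z^I u$ occurring in $E$ belong to $C([0, T^*); L^2)$, and that $E(0) \lesssim \varepsilon$.

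\begin{Prop}[A priori estimate] \label{prop_apriori}
For $0 \leq t < T^*$,
\[ E(t)^2 + \int_0^t G(s)^2 \, ds \lesssim E(0)^2 + \int_0^t \jb{s}^{-4/3} \big( E(s)^2 + E(s)^4 \big) \, ds. \]
\end{Prop}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Since $\jb{s}^{-4/3}$ is integrable, Gronwall's lemma gives a constant $C_0$ such that
\begin{equation} \label{bound}
E(t)^2 + \int_0^t G(s)^2 \, ds \leq C_0^2 \varepsilon^2
\end{equation}
as long as $E \leq 1$ on $[0, t]$. Choose $\delta$ so small that $E(0) < 1$ and $C_0 \delta < 1$. By continuity, \eqref{bound} then holds on $[0, T^*)$. As $E$ controls $\nm{u}_{H^3}$, (a) gives $T^* = \infty$ and the persistence of $H^N$ regularity. The pointwise bound is \eqref{KS} applied to $u$ and $\nabla u$. All constants are locally uniform in $U_0$, so $\delta$ and $C$ can be chosen continuous.
\end{proof}

\section{General inequalities} \label{sec_ineq}

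We use the pointwise notation
\[ |f|_{i, j} = \sum_{|\alpha| \leq i, \, |I| \leq j} |\nabla^\alpha Z^I f|, \qquad |f|^\sharp_{i, j} = \sum_{|\alpha| \leq i, \, |I| \leq j} |(\nabla^\alpha Z^I f)^\sharp|. \]
In view of the form of $[Z, \partial_\mu]$, we have for $|\alpha| \leq 1$
\begin{equation} \label{shift}
|\nabla^\alpha Z^I f|_{0, 1} \lesssim |f|_{|\alpha|, |I| + 1}, \qquad |\nabla^\alpha Z^I f|^\sharp_{0, 1} \lesssim |f|^\sharp_{|\alpha|, |I| + 1}.
\end{equation}

\subsection{Pointwise inequalities}

\begin{Lem} \label{lem_trilinear}
For all $p \in \R^{10}$, $|\Pi p|^2 \leq 2 \, p \cdot \Pi p$. If $Q$ is a null form, of norm $|Q|$, then
\begin{equation} \label{trilinear}
|p_1 \cdot Q^e(p_2, p_3)| \leq |Q| \big( |\Pi p_1| |p_2| |p_3| + |p_1| |\Pi p_2| |p_3| + |p_1| |p_2| |\Pi p_3| \big).
\end{equation}
\end{Lem}

\begin{proof}
Write $\theta = |\theta| \omega$ with $|\omega| = 1$. By \eqref{DK}, $A(\omega)^3 = A(\omega)$, so the eigenvalues of $A(\omega)$ lie in $\{1, 0, -1\}$. The corresponding eigenvalues of $\Pi$ are $1 - |\theta|$, $1$ and $1 + |\theta|$. This gives the first claim. It also shows that $|p - \pi p| \leq |\Pi p|$, where $\pi$ is the orthogonal projection onto $W = \ker (A(\omega) - \Id)$.

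By the second identity in \eqref{idA}, $\sum_j \omega_j K_j$ vanishes on $W$. Hence $W = \ker \cP(-1, \omega)$, and $Q^e$ maps $W \times W$ into $\ran (A(\omega) - \Id) = W^\perp$. Thus $\pi p_1 \cdot Q^e(\pi p_2, \pi p_3) = 0$. Replacing the $p_i$ by $\pi p_i$ one at a time, we obtain \eqref{trilinear}.
\end{proof}

\begin{Lem} \label{lem_derivative}
For any $\R^{10}$-valued function $g$ and $t \geq 0$,
\[ \sigma |\partial_\mu g| \lesssim |g|_{0, 1}, \qquad |\Pi \partial_\mu g| \lesssim \jb{t}^{-1} |g|_{0, 1} + |\cL g|. \]
\end{Lem}

\begin{proof}
We have $|\Gamma g| \lesssim |g|_{0, 1}$ and $\sigma \leq 2 + |t - |x||$. The first bound thus follows from
\[ (t^2 - |x|^2) \partial_t = t S - \sum_i x_i L_i, \qquad (t^2 - |x|^2) \partial_j = t L_j - x_j S - \sum_i x_i \Omega_{ij}. \]
Let $T_j = \partial_j + \theta_j \partial_t$. Since $t T_j = L_j + \theta_j (t - \jb{x}) \partial_t$, the first bound implies $\jb{t} |T_j g| \lesssim |g|_{0, 1}$. It remains to write $\Pi \partial_t = \cL - \sum_j A_j T_j$ and $\Pi \partial_j = \Pi T_j - \theta_j \Pi \partial_t$.
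\end{proof}

\subsection{Functional inequalities}

Observe that $|\nabla \sigma^{-1}| \leq \sigma^{-1}$ and $\sigma^{-1} |\nabla \Pi| \lesssim \sigma^{-1} \jb{x}^{-1} \lesssim \jb{t}^{-1}$. Moreover, $\Omega_{ij} + [A_i, A_j]$ commutes with $\sigma^{-1} \Pi$ by Lemma \ref{lem_fields}. Therefore
\begin{equation} \label{sharp}
|\nabla (f^\sharp)| \lesssim |f|^\sharp_{1, 0} \leq |f|^\sharp_{0, 1}, \qquad |\Omega_{ij} (f^\sharp)| \lesssim |f|^\sharp_{0, 1}.
\end{equation}

\begin{Lem} \label{lem_sobolev}
At any time $t \geq 0$,
\[ \nm{f}_{L^6} \lesssim \jb{t}^{-2/3} \big\Vert |f|_{0, 1} \big\Vert_{L^2}, \qquad \Vert f^\sharp \Vert_{L^6} \lesssim \jb{t}^{-2/3} \big\Vert |f|^\sharp_{0, 1} \big\Vert_{L^2}. \]
\end{Lem}

\begin{proof}
For $t \leq 2$, use \eqref{sharp} and $H^1 \subset L^6$. Let now $t \geq 2$ and $r = |x|$. The embedding $H^1 \subset L^6$ on the cylinder $(1, \infty) \times \mathbb{S}^2$ with the product metric, applied to $r h(r \omega)$, gives
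\[ \Vert r^{2/3} h \Vert_{L^6(r > 1)} \lesssim \nm{h}_{H^1(\R^3)} + \sum_{i, j} \nm{\Omega_{ij} h}_{L^2(\R^3)}. \]
Taking $h = f$, and then $h = f^\sharp$ with \eqref{sharp}, we get both bounds on $\{ r \geq t/2 \}$. On the ball $\{ r < t/2 \}$ we have $\sigma \gtrsim t$. The scaled Sobolev inequality and Lemma \ref{lem_derivative} then give
\[ \nm{f}_{L^6(r < t/2)} \lesssim \nm{\nabla f}_{L^2(r < t/2)} + t^{-1} \nm{f}_{L^2} \lesssim t^{-1} \big\Vert |f|_{0, 1} \big\Vert_{L^2}. \]
This also settles the case of $f^\sharp$, since $|f^\sharp| \lesssim \jb{t}^{-1} |f|$ on the ball and $\jb{t}^{-1} |f|_{0, 1} \leq |f|^\sharp_{0, 1}$ everywhere.
\end{proof}

\begin{Cor} \label{cor_product}
We have
\begin{equation} \label{Linfty}
\big\Vert |u|_{0, 1} \big\Vert_{L^\infty} \lesssim \jb{t}^{-2/3} E, \qquad \big\Vert |u|^\sharp_{0, 1} \big\Vert_{L^\infty} \lesssim \jb{t}^{-2/3} G.
\end{equation}
If $i + i' \leq 1$, $j + j' \leq 3$ and $j, j' \leq 2$, then
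\begin{equation} \label{product}
\big\Vert |u|_{i, j} |u|_{i', j'} \big\Vert_{L^2} \lesssim \jb{t}^{-2/3} E^2, \qquad
\big\Vert |u|^\sharp_{i, j} |u|_{i', j'} \big\Vert_{L^2} \lesssim \jb{t}^{-2/3} E G.
\end{equation}
\end{Cor}

\begin{proof}
Lemma \ref{lem_sobolev}, \eqref{shift} and the embeddings $W^{1, 6} \subset L^\infty$, $H^1 \subset L^3$ yield
\[
\big\Vert |u|_{0, 1} \big\Vert_{L^\infty} \lesssim \big\Vert |u|_{1, 1} \big\Vert_{L^6} \lesssim \jb{t}^{-2/3} E, \qquad
\big\Vert |u|_{0, 2} \big\Vert_{L^3} \lesssim \big\Vert |u|_{1, 2} \big\Vert_{L^2} \lesssim E.
\]
Thanks to \eqref{sharp}, the same holds with $|u|^\sharp$ and $G$ in place of $|u|$ and $E$. In \eqref{product}, one factor has second index at most $1$. If its first index is $0$, put it in $L^\infty$ and the other factor in $L^2$. Otherwise the other factor has first index $0$, and we use $L^6$ and $L^3$.
\end{proof}

\section{Energy estimate} \label{sec_energy}

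\begin{Intuit}
The ghost weight adds $G^2$ to the left-hand side of the energy inequality. By \eqref{trilinear}, each cubic term has a factor carrying $\Pi$. Up to quartic terms, this leads to the bound $\jb{t}^{-2/3} E^2 G$, which can be absorbed because $\jb{t}^{-2/3}$ is square integrable.
\end{Intuit}

\subsection{Estimate of the error terms}

\begin{Def}
An \emph{error term} is a finite sum of expressions $Q^e(\psi, \partial_\mu g)$ or $Q^e(\partial_\mu g, \psi)$, where $Q$ is a null form and
\[ \psi = \nabla^\beta Z^{I_1} u, \quad g = \nabla^\gamma Z^{I_2} u, \qquad |\beta| + |\gamma| \leq 1, \quad |I_1| + |I_2| \leq 2, \quad |I_2| \leq 1. \]
\end{Def}

Only finitely many error terms will occur, and their coefficients are continuous in $U_0$.

\begin{Lem} \label{lem_error}
For any error term $\cR$ and any $\phi \in L^2(\R^3; \R^{10})$,
\[ \int |\phi \cdot \cR| \, dx \lesssim \jb{t}^{-2/3} E \left( E \Vert \phi^\sharp \Vert_{L^2} + G \nm{\phi}_{L^2} \right) + \jb{t}^{-4/3} E^3 \nm{\phi}_{L^2}. \]
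\end{Lem}

\begin{proof}
It suffices to treat a single expression. By \eqref{trilinear} and Lemma \ref{lem_derivative},
\begin{align*}
|\phi \cdot \cR| &\lesssim \big( |\Pi \phi| |\psi| + |\phi| |\Pi \psi| \big) |\partial_\mu g| + |\phi| |\psi| |\Pi \partial_\mu g| \\
&\lesssim |\phi^\sharp| \, |\psi| \, |g|_{0, 1} + |\phi| \, |\psi^\sharp| \, |g|_{0, 1} + |\phi| \, |\psi| \, |\cL g|.
\end{align*}
Since $|g|_{0, 1} \lesssim |u|_{|\gamma|, |I_2| + 1}$, the first two terms are handled by \eqref{product} and the Cauchy-Schwarz inequality.

By \eqref{commuted}, $|\psi| |\cL g|$ is bounded by a sum of products
\[ |u|_{|\beta|, |I_1|} \, |u|_{i, j} \, |u|_{i', j' + 1}, \qquad i + i' \leq |\gamma|, \quad j + j' \leq |I_2|. \]
Here the first indices add up to at most $1$. The second indices are at most $2$ and add up to at most $3$. So at most one factor has first index $1$, and at most one has second index $2$. One of the three factors is therefore bounded by $|u|_{0, 1}$. Applying \eqref{Linfty} to it and \eqref{product} to the other two, we get $\big\Vert |\psi| |\cL g| \big\Vert_{L^2} \lesssim \jb{t}^{-4/3} E^3$.
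\end{proof}

\subsection{Proof of the a priori estimate}

\begin{proof}[Proof of Proposition \ref{prop_apriori}]
Let $\phi = \nabla^\alpha Z^I u$ with $|\alpha| \leq 1$ and $|I| \leq 2$. Applying $\nabla^\alpha$ to the first ten rows of \eqref{commuted}, we find
\[ \partial_t \phi + \sum_j \cA_j \partial_j \phi = \cR, \]
where $\cR$ is an error term. Indeed, this is clear for the contribution of the second sum in \eqref{commuted}. When $\nabla^\alpha = \partial_i$, the first sum also contributes $Q_j^e(\partial_i u, \partial_j Z^I u)$, which is an error term with $g = u$ and $\psi = \partial_j Z^I u$.

Take Alinhac's weight $w = \exp \arctan (\jb{x} - t)$. It lies between $e^{-\pi/2}$ and $e^{\pi/2}$, and satisfies $\partial_t w = - w \sigma^{-2}$, $\partial_j w = w \sigma^{-2} \theta_j$. Identity \eqref{friedrichs} becomes
\begin{equation} \label{energy}
\begin{aligned}
\frac{d}{dt} \int w |\phi|^2 \, dx + \int w \, \frac{\phi \cdot \Pi \phi}{\sigma^2} \, dx
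&= \int w \, \phi \cdot \Big( 2 \cR - \sum_j Q_j^e(\partial_j u, \phi) \Big) dx \\
&\quad - \sum_j \int \frac{w \theta_j}{\sigma^2} \, \phi \cdot Q_j^e(u, \phi) \, dx.
\end{aligned}
\end{equation}
Each $Q_j^e(\partial_j u, \phi)$ is an error term, with $g = u$ and $\psi = \phi$. By Lemma \ref{lem_error}, the first integral on the right is thus $O(\jb{t}^{-2/3} E^2 G + \jb{t}^{-4/3} E^4)$. By \eqref{trilinear}, the last integrand is $O(|u| |\phi| |\phi^\sharp| + |u^\sharp| |\phi|^2)$, and by \eqref{Linfty} its integral is $O(\jb{t}^{-2/3} E^2 G)$. On the left, Lemma \ref{lem_trilinear} gives
\begin{equation} \label{coercive}
\Vert \phi^\sharp \Vert_{L^2}^2 \lesssim \int w \, \frac{\phi \cdot \Pi \phi}{\sigma^2} \, dx + \jb{t}^{-2} \nm{\phi}_{L^2}^2.
\end{equation}
Summing over $\alpha$ and $I$, we obtain, for some $c > 0$,
\begin{align*}
\frac{d}{dt} \sum_{\alpha, I} \int w |\nabla^\alpha Z^I u|^2 \, dx + 2 c \, G^2
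&\leq C \left( \jb{t}^{-2} E^2 + \jb{t}^{-2/3} E^2 G + \jb{t}^{-4/3} E^4 \right) \\
&\leq c \, G^2 + C' \jb{t}^{-4/3} (E^2 + E^4).
\end{align*}
Integration in time proves the proposition, and with it Theorems \ref{thm_main} and \ref{thm_intro}.
\end{proof}

\subsection{Scattering}

\begin{proof}[Proof of Corollary \ref{cor_scattering}]
The group $e^{-t A(\nabla)}$, which solves $\cL \phi = 0$, is unitary on every $H^s$. Let $f(t) = e^{t A(\nabla)} u(t)$, and let $\phi(t) = e^{-t A(\nabla)} \phi_0$ for a Schwartz function $\phi_0$ with $\nm{\phi_0}_{L^2} = 1$. Then $\phi$ satisfies \eqref{energy} with zero right-hand side, so \eqref{coercive} gives $\int_0^\infty \Vert \phi^\sharp \Vert_{L^2}^2 \, dt \lesssim 1$. Now $\cL u = \sum_j Q_j^e(u, \partial_j u)$ is an error term. By Lemma \ref{lem_error}, \eqref{bound} and the Cauchy-Schwarz inequality in time,
\[ \Big| \int \big( f(t') - f(t) \big) \cdot \phi_0 \, dx \Big| = \Big| \int_t^{t'} \!\! \int \phi \cdot \cL u \, dx \, ds \Big| \lesssim \varepsilon^2 t^{-1/6}, \qquad 1 \leq t \leq t'. \]
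Hence $\nm{f(t') - f(t)}_{L^2} \lesssim \varepsilon^2 t^{-1/6}$. By (a) and the decay of $\nabla u$, we also have $\nm{f(t)}_{H^N} = O(t^{C_N' \varepsilon})$. Interpolation yields
\[ \nm{f(t') - f(t)}_{H^{N-1}} = O\big( t^{C_N' \varepsilon - 1/(6N)} \big), \qquad 1 \leq t \leq t' \leq 2t. \]
If $C_N' \varepsilon < 1/(6N)$, this is summable over dyadic times. So $f(t)$ has a limit $f_\infty$ in $H^{N-1}$, and we take $u_\infty(t) = e^{-t A(\nabla)} f_\infty$.
\end{proof}

\end{document}
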